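# Large deviations of the extreme eigenvalues of interaction-correlated random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tails of the extreme eigenvalues of the $L\times L$ symmetric matrix built from the spins of the critical two-dimensional Ising model. The whole spectrum obeys a large deviation principle. In units of $L^{7/8}$, the $k$th eigenvalue exceeds $x$ with probability $\exp[-(\kappa\gamma_k+o(1))x^{16}]$, where $\kappa$ is fixed by the critical isotherm and $\gamma_1=1$. For $k=2,3,7,23$ we find $\gamma_k$ in closed form, with optimal spin patterns given by equiangular lines. The largest eigenvalue falls below $\epsilon$ with probability $\exp[-\Theta(\epsilon^{-16/3})]$. These results replace the Fréchet law proposed for this ensemble.

***Introduction.***—A configuration of a planar spin system can be read as a matrix, whose spectrum then reflects the interactions. Saberi, Saber and Moessner [1] introduced this construction for the Ising model. At criticality they found a bulk density with a power-law tail and a largest eigenvalue that scales like the magnetization. From simulations, and by treating the large eigenvalues as independent, they proposed a Fréchet law of index $8/3$ for the maximum. Later work [2,3] describes the bulk of such ensembles through the covariance of the entries. The covariance alone does not determine the tails of individual eigenvalues.

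For the total magnetization, Camia, Garban and Newman [4] proved a tail $e^{-cx^{16}}$, and its amplitude and corrections have been studied since [5]. An eigenvalue is harder to control, because it optimizes over exponentially many test vectors. Chatterjee and Varadhan [6] treated macroscopic eigenvalues of matrices with independent entries, and our rate function is a critical analogue of theirs.

The main results of this letter, all of them proved, are the following.

1. The spectrum satisfies a large deviation principle at every scale between the typical one, $L^{7/8}$, and the macroscopic one, $L$. This gives the sharp exponential rate for the upper tail of each eigenvalue.
2. The rate of the $k$th eigenvalue obeys an explicit bound, which is attained exactly when $\mathbb R^k$ contains $k(k+1)/2$ equiangular lines.
3. The lower tail of the largest eigenvalue has exponent $16/3$.
4. The largest eigenvalue and the magnetization have the same upper tail rate but different laws.

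***Model.***—Spins $\sigma_z=\pm1$ on the $L\times L$ torus carry the weight $\exp(\beta_c\sum_{z\sim w}\sigma_z\sigma_w+\sum_z h_z\sigma_z)$. We write $P_h,E_h$ for this measure and $P,E$ when $h=0$. Let $S$ be the matrix of spins, and put

$$\mathcal M=\tfrac12(S+S^T),\qquad X_k=L^{-7/8}\lambda_k(\mathcal M),\qquad Y=L^{-15/8}\sum_z\sigma_z ,$$

with eigenvalues in decreasing order. In the normalization of [1], $X_1=L^{-3/8}\lambda_{\max}$. The constant test vector gives $X_1\ge Y$.

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_t$ for the Schatten norms, and $\langle A,A'\rangle=\sum_zA_zA'_z$. Positive constants $c,C$ may change from line to line.

Let $\mathsf m(h)$ be the infinite-volume magnetization at $\beta_c$ in a constant field. Camia, Jiang and Newman [7, Theorem 4] proved that $\mathsf m(h)\sim Bh^{1/15}$ as $h\downarrow0$, with $0<B<\infty$. Set

$$\kappa=\frac1{16B^{15}} .$$

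For a symmetric matrix $A$, let $\mathrm{sp}(A)$ be the pair of sequences listing its positive eigenvalues and the moduli of its negative eigenvalues, each in decreasing order and padded with zeros. Pairs of nonincreasing null sequences carry the supremum distance $d$. Weyl's inequality gives $d(\mathrm{sp}A,\mathrm{sp}A')\le\|A-A'\|$.

For a real symmetric matrix $W$ of any size $n$, define

$$\mathcal C(W)=\frac1{n^2}\sum_{a,b}W_{ab}^{16},\qquad \gamma_k=\inf\{\mathcal C(W):\lambda_k(W/n)\ge1\},$$

$$J(y)=\lim_{\delta\downarrow0}\ \inf\{\mathcal C(W):d(\mathrm{sp}(W/n),y)<\delta\}.$$

The function $J$ is lower semicontinuous. Since $\|W/n\|_2^{16}\le\mathcal C(W)$, its level sets are bounded in $\ell^2$, and hence compact for $d$.

***Results.***—The first theorem describes all upward deviations of the spectrum at once.

**Theorem 1.** *Let $x\to\infty$ and $\theta:=xL^{-1/8}\to0$. Then $\mathrm{sp}(\mathcal M/xL^{7/8})$ satisfies the large deviation principle with speed $x^{16}$ and rate function $\kappa J$. For each fixed $k$,*

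$$\log P(X_k\ge x)\sim-\kappa\gamma_kx^{16},\tag{1}$$

*and $\log P(Y\ge x)\sim-\kappa x^{16}$.*

**Theorem 2.** *We have $\gamma_1=1$, and $\gamma_k\sim k^8$ as $k\to\infty$. For $k\ge2$,*

$$\gamma_k\ge\left[\frac{k(k+1)}{2+(k-1)(k+2)^{7/15}}\right]^{15}.\tag{2}$$

*Equality holds if and only if $\mathbb R^k$ contains $k(k+1)/2$ equiangular lines. In particular it holds for $k=2,3,7,23$.*

**Theorem 3.** *For $CL^{-3/8}\le\epsilon\le c$,*

$$e^{-C\epsilon^{-16/3}}\le P\big(\|\mathcal M\|\le\epsilon L^{7/8}\big)\le P(X_1\le\epsilon)\le e^{-c\epsilon^{-16/3}} .\tag{3}$$

*In the same range, $P(|Y|\le\epsilon)\ge e^{-C\epsilon^{-16/7}}$.*

Lemma 2 below shows that $X_1$ is tight. Theorem 1 holds however slowly $x$ grows, so every subsequential limit of $X_1$ has upper tail $\exp[-(\kappa+o(1))x^{16}]$. By convergence of types, no centering and scaling of $\lambda_{\max}$ converges to a Fréchet, Gumbel, Weibull or Tracy–Widom law. The size $\lambda_{\max}\asymp L^{3/8}$ reported in [1] is confirmed.

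The large eigenvalues are far from independent. Independence would give $\gamma_2=2$, whereas

$$\gamma_2=\left(\frac3{1+2^{-1/15}}\right)^{15}\approx617 .$$

***Analytical arguments.***—Besides the FKG inequality and the Fortuin–Kasteleyn (FK) coupling, we use three known facts.

**(F1)** In infinite volume at $\beta_c$, the two-point function is comparable to $(1+|z-w|)^{-1/4}$. The magnetization at the center of a box of radius $r$ with plus boundary conditions is at most $Cr^{-1/8}$ [8,9].

**(F2)** For the critical FK model, crossing probabilities of rectangles of bounded aspect ratio are bounded away from $0$ and $1$, uniformly in the boundary conditions [9].

**(F3)** In a ferromagnet with an arbitrary external field, the difference between the means of a spin under plus and minus boundary conditions is at most its zero-field value [10].

By (F1), (F3) and monotonicity, in any field, two boundary conditions $\tau,\tau'$ on the box of radius $r$ around $z$ satisfy

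$$|E_h^\tau\sigma_z-E_h^{\tau'}\sigma_z|\le C(1+r)^{-1/8}.\tag{4}$$

The plan is to bound the probability of an event through its mean spin profile, and then to cover the likely matrices by few operator-norm balls. Covering by convex sets is a strategy used for random graphs by Cook and Dembo [11]. The work here lies in building the covering in the presence of critical correlations.

*Cost of a profile.* Let $p(h)=\int_0^h\mathsf m$ and $p^*(v)=\sup_h[hv-p(h)]$. The function $p^*$ is even and nondecreasing on $[0,\infty)$. As $h,v\to0$,

$$p(h)\sim\tfrac{15}{16}B|h|^{16/15},\qquad p^*(v)\ge(1-o(1))\kappa v^{16},\tag{5}$$

where the second relation follows by taking $h=(v/B)^{15}$.

**Lemma 1.** *If $P(\mathcal A)>0$ and $V=E[S\mid\mathcal A]$, then*

$$-\log P(\mathcal A)\ge\sum_zp^*\big((|V_z|-CL^{-1/8})_+\big).$$

*Proof.* We first derive the chessboard estimate [12] in a form valid for every $L$. The partition function is $\mathrm{Tr}\prod_{i=1}^LA_i$, with $A_i=T^{1/2}D_iT^{1/2}$. Here $T$ is the positive definite matrix coupling adjacent rows, and $D_i$ is the positive diagonal matrix containing the bonds and field of row $i$.

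Hölder's inequality bounds this trace by $\prod_i(\mathrm{Tr}A_i^L)^{1/L}$. The trace $\mathrm{Tr}A_i^L$ is the partition function with the field of row $i$ copied to all rows. Repeating the argument for columns gives

$$\log Ee^{\langle h,S\rangle}\le\sum_zp_L(h_z),\qquad p_L(t):=L^{-2}\log Ee^{t\sum_z\sigma_z}.$$

By (4), $|p_L'-\mathsf m|\le CL^{-1/8}$, so $p_L(t)\le p(t)+C|t|L^{-1/8}$. Jensen's inequality gives $Ee^{\langle h,S\rangle}\ge P(\mathcal A)e^{\langle h,V\rangle}$. Now optimize over each $h_z$. ∎

*Separation of scales.* Put $r_j=2^{-j}L$. The level-$j$ grid consists of the rows and columns with indices $\lfloor ar_j\rfloor$, $0\le a<2^j$. These grids are nested, and we stop at the first level with $r_j\le1$, where the grid is the whole torus.

The indices $\lfloor ar_j\rfloor$ cut each axis into half-open intervals. Products of two such intervals are the level-$j$ *cells*. Let $\mathcal G_j$ be generated by the spins on the grid. Given $\mathcal G_j$, different cells are independent. Put $K_j=E_h[S\mid\mathcal G_j]$, and write $A_Q$ for the block of a matrix $A$ on a cell $Q$.

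**Lemma 2.** *The following bounds hold uniformly in $h$.*

*(i) For every level-$j$ cell $Q$, $\|(K_j-E_hS)_Q\|_2\le Cr_j^{7/8}$.*

*(ii) If $U$ is a cell of level $i\le j$, $n=2^{j-i}$ and $s\ge0$, then*

$$P_h\Big(\|(S-K_j)_U\|_4>Cr_j^{7/8}(n^{3/4}+s)\ \Big|\ \mathcal G_j\Big)\le2e^{-s^2}.$$

*Proof.* Let $d_j(z)$ be the distance from $z$ to the grid. By (4), as the configuration varies, $K_j(z)$ stays in an interval of length $C(1+d_j(z))^{-1/8}$. This interval contains $E_h\sigma_z$. The sum of $(1+d_j)^{-1/4}$ over a cell is at most $Cr_j^{7/4}$, which proves (i).

For (ii), write $S-K_j=\sum_{l\ge j}(K_{l+1}-K_l)$. Fix $l$, condition on $\mathcal G_l$, and let $D=(K_{l+1}-K_l)_U$. This is an $N\times N$ block matrix with $N=2^{l-i}$. Its blocks are independent and centered. By the interval bound for $K_{l+1}$, each has Hilbert–Schmidt norm at most $\rho=Cr_l^{7/8}$.

Expand

$$\|D\|_4^4=\sum_{a,a',b,b'}\mathrm{Tr}\big(D_{ab}D_{a'b}^TD_{a'b'}D_{ab'}^T\big).$$

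A term has mean zero unless $a=a'$ or $b=b'$. The conditional mean of $\|D\|_4^4$ is therefore at most $2N^3\rho^4$.

We next use [13, Theorem 6.7]. It states that if $Z$ is a function of independent variables, $Z_Q$ is its infimum over the variable labelled $Q$, and $\sum_Q(Z-Z_Q)^2\le v$, then $P(Z>EZ+t)\le e^{-t^2/2v}$.

Take $Z=\|D\|_4=\langle H,D\rangle$, where $H$ is a dual matrix with $\|H\|_2\le\|H\|_{4/3}=1$. Changing the block on $Q$ lowers $Z$ by at most $2\rho\|H_Q\|_2$, so $v=4\rho^2$. Hence

$$\|D\|_4\le Cr_l^{7/8}\big(N^{3/4}+\sqrt{s^2+l-j}\,\big)$$

outside probability $e^{-s^2-(l-j)}$. Sum over $l\ge j$. The series converges because $3/4<7/8$. ∎

At $h=0$ we have $ES=0$. Taking $i=j$ then gives, for every level-$j$ cell,

$$P\big(\|S_Q\|_4>Cr_j^{7/8}(1+s)\mid\mathcal G_j\big)\le2e^{-s^2}.\tag{6}$$

The case $j=0$ shows that $X_1$ is tight.

The next lemma is a standard kind of consequence of (F2). For $0<\eta\le1/4$, let $Q^\eta$ be the set of sites of a level-$j$ cell $Q$ at distance at least $\eta r_j$ from the grid.

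**Lemma 3.** *Let $h=0$ and $r_j\ge r_0(\eta)$. The law of the spins in $Q^\eta$ given $\mathcal G_j$ lies between $C_\eta^{-1}$ and $C_\eta$ times their infinite-volume law.*

*Proof.* Let $Z(\zeta,\tau)$ be the partition function of the annulus between $Q^\eta$ and the grid, with inner spins $\zeta$ and outer spins $\tau$. Put

$$\Delta(\zeta,\tau)=\log\frac{Z(\zeta,\tau)Z(-,-)}{Z(\zeta,-)Z(-,\tau)} .$$

For $\zeta'\ge\zeta$, the ratio $Z(\zeta',\tau)/Z(\zeta,\tau)$ is the mean of an increasing function, so it increases with $\tau$. The same holds with the two boundaries exchanged. Thus $\Delta$ increases in both arguments, and

$$0\le\Delta\le\Delta(+,+)=2\log\frac{Z(+,+)}{Z(+,-)} .$$

The ratio $Z(+,-)/Z(+,+)$ is the wired FK probability that no open path crosses the annulus. By (F2) and FKG it is at least $c_\eta$.

The law of $\zeta$ given $\tau$ is proportional to $e^{\Delta(\zeta,\tau)}$ times a factor independent of $\tau$. Any two of these laws are therefore comparable, and the infinite-volume law is a mixture of them. ∎

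*Covering.* From here to the end of the proof of Theorem 1, $x\to\infty$ and $\theta\to0$. Note that $xL^{7/8}=\theta L$ and $x^{16}=\theta^{16}L^2$.

**Lemma 4.** *Fix $\delta,R>0$. There are $e^{O(x^8)}$ deterministic operator-norm balls of radius $\delta\theta L$ whose union contains $S$ with probability at least $1-2e^{-Rx^{16}}$.*

*Proof.* Choose $j$ with $n=2^j\in[\Lambda x^8,2\Lambda x^8)$, and put $r=r_j$. Then $r\asymp\theta^{-8}\to\infty$. Apply Lemma 2(ii) with $i=0$ and $s=\sqrt R\,x^8$. Outside probability $2e^{-Rx^{16}}$,

$$\|S-K_j\|\le CL^{7/8}+C\sqrt R\,\Lambda^{-7/8}\theta L\le\tfrac14\delta\theta L ,$$

once $\Lambda$ is a large constant. It remains to cover the possible values of $K_j$. We have $nr^{7/8}=O(\theta L)$.

We claim that for each $\varepsilon>0$, the possible blocks $(K_j)_Q$ can be covered by a bounded number of Hilbert–Schmidt balls of radius $\varepsilon r^{7/8}$. The bound depends only on $\varepsilon$.

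By (4), the part of a block outside $Q^\eta$ has norm at most $C\eta^{3/8}r^{7/8}$. Let $\Gamma$ be the infinite-volume covariance matrix of the spins in $Q^\eta$. By (F1), $\mathrm{Tr}\,\Gamma^2\le Cr^{7/2}$, so at most $Ct^{-2}$ eigenvalues of $\Gamma$ exceed $tr^{7/4}$. If a unit vector $f$ supported on $Q^\eta$ is orthogonal to their eigenvectors, Lemma 3 gives

$$|\langle f,K_j\rangle|\le C_\eta\langle f,\Gamma f\rangle^{1/2}\le C_\eta\sqrt t\,r^{7/8}.$$

Choose $\eta$ small and then $t$ small. All blocks then lie within $\frac12\varepsilon r^{7/8}$ of a ball of radius $Cr^{7/8}$ in a space of bounded dimension. This proves the claim.

A matrix of Hilbert–Schmidt norm $\rho$ is within $t$, in operator norm, of a singular value truncation of rank at most $\rho^2/t^2$. Cells have at most four shapes. So there is a deterministic list of boundedly many matrices, each of bounded rank and Hilbert–Schmidt norm $O(r^{7/8})$, such that every block is within $2\varepsilon r^{7/8}$ of one of them in operator norm.

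Replace each block of $K_j$ in this way, and call the result $\tilde K$. Since $\|A\|^2\le\sum_Q\|A_Q\|^2$,

$$\|K_j-\tilde K\|\le2\varepsilon nr^{7/8}\le\tfrac14\delta\theta L$$

for small $\varepsilon$. The rows and columns of $\tilde K$ lie in a deterministic space $\mathcal V\subset\mathbb R^L$ of dimension $O(n)$. It is spanned by the singular vectors of the listed matrices, placed on each interval.

Finally, $\|\tilde K\|_2=O(\theta L)$. Hence $\tilde K$ is within $\frac14\delta\theta L$ of a matrix of rank $O(1)$ and norm $O(\theta L)$ with singular vectors in $\mathcal V$. Such matrices have a $\frac14\delta\theta L$-net of size $e^{O(\dim\mathcal V)}=e^{O(x^8)}$. ∎

*Proof of Theorem 1: upper bound.* Let $F$ be a closed set of spectra. For a ball $\mathcal B$ from Lemma 4, put

$$\mathcal A=\{S\in\mathcal B,\ \mathrm{sp}(\mathcal M/\theta L)\in F\}.$$

Suppose $P(\mathcal A)\ge e^{-Rx^{16}}$. By convexity, $V=E[S\mid\mathcal A]$ belongs to $\mathcal B$.

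Shrink each entry of $V$ towards zero by $CL^{-1/8}$, as in Lemma 1. This changes $V$ by $O(L^{7/8})=o(\theta L)$ in Hilbert–Schmidt norm.

Given $\varepsilon>0$, use (5) to choose $v_0>0$ with $p^*(v)\ge(1-\varepsilon)\kappa v^{16}$ for $|v|\le v_0$. By Lemma 1, only $O(x^{16})$ of the shrunken entries exceed $v_0$ in modulus. Set these to zero, and call the result $V'$. This second change has norm $O(x^8)=O(\theta^7\cdot\theta L)$.

Put $W=(V'+V'^T)/2\theta$. Lemma 1 and the convexity of $v^{16}$ give

$$-\log P(\mathcal A)\ge(1-\varepsilon)\kappa\sum_z(V'_z)^{16}\ge(1-\varepsilon)\kappa\,\mathcal C(W)\,x^{16}.$$

On $\mathcal A$ we have $\|W/L-\mathcal M/\theta L\|\le2\delta+o(1)$. So $\mathrm{sp}(W/L)$ lies in the $3\delta$-neighborhood $F^{3\delta}$ of $F$, and $\mathcal C(W)\ge\inf_{F^{3\delta}}J$. Summing over the $e^{O(x^8)}$ balls,

$$\limsup x^{-16}\log P\big(\mathrm{sp}(\mathcal M/\theta L)\in F\big)\le-\min\Big\{R,\ (1-\varepsilon)\kappa\inf_{F^{3\delta}}J\Big\}.$$

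Let $R\to\infty$ and $\varepsilon,\delta\to0$. Because $J$ has compact level sets, $\inf_{F^{3\delta}}J\to\inf_FJ$.

*Proof of Theorem 1: lower bound.* Fix a symmetric $n\times n$ matrix $W$. Split each axis into $n$ almost equal intervals, and let $\hat W$ be the $L\times L$ matrix equal to $W_{ab}$ on rectangle $(a,b)$. Then $\mathrm{sp}(\hat W/L)\to\mathrm{sp}(W/n)$.

Apply the field $h_z=(\theta\hat W_z/B)^{15}$, so that $\mathsf m(h_z)=\theta\hat W_z+o(\theta)$. Let $d(z)$ be the distance from $z$ to the boundary of its rectangle. By (4), for $0\le t\le1$,

$$|E_{th}\sigma_z-\mathsf m(th_z)|\le C(1+d(z))^{-1/8}.$$

Taking $t=1$ gives $\|E_hS-\theta\hat W\|_2=o(\theta L)$. Integrating over $t$ and using (5) gives

$$\log Ee^{\langle h,S\rangle}=\sum_zp(h_z)+O(x^{15})=\big(15\kappa\,\mathcal C(W)+o(1)\big)x^{16}.$$

By Lemma 2 with $i=j=0$, the event $\mathcal A=\{\|S-E_hS\|\le CL^{7/8}\}$ has $P_h(\mathcal A)\ge\frac12$. On it, $\|S-\theta\hat W\|=o(\theta L)$. The matrix $h$ has rank at most $n$, so $\|h\|_1=O(\theta^{15}L)$. On $\mathcal A$, therefore,

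$$\langle h,S\rangle=\langle h,\theta\hat W\rangle+o(x^{16})=\big(16\kappa\,\mathcal C(W)+o(1)\big)x^{16}.$$

Changing measure back to $P$ gives $P(\mathcal A)\ge\exp[-(\kappa\,\mathcal C(W)+o(1))x^{16}]$. On $\mathcal A$, $\mathrm{sp}(\mathcal M/\theta L)$ converges uniformly to $\mathrm{sp}(W/n)$. This proves the lower bound for open sets.

Since $\mathcal C$ is homogeneous, $J$ has the same infimum $\gamma_k$ whether the $k$th positive eigenvalue is required to be at least $1$ or greater than $1$. This gives (1).

The bound $\|W/n\|_2^{16}\le\mathcal C(W)$ gives $\gamma_k\ge k^8$, and the matrix $W=(1)$ then shows $\gamma_1=1$. For $Y$, the upper bound follows from $Y\le X_1$. The lower bound follows from the construction above with $W=(1+\varepsilon)$. ∎

***Identification of extremal patterns.***—We now prove Theorem 2. The reduction to a spectral projection follows the approach to the $k$th eigenvalue of graphs in [14], where the entries are bounded instead. Put

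$$q=\tfrac{16}{15},\qquad N=\tfrac{k(k+1)}2,\qquad\alpha=(k+2)^{-1/2},\qquad e_k=\frac{1+(N-1)\alpha^q}{N}.$$

The right side of (2) is $e_k^{-15}$.

We use a theorem of Glazyrin [15, Theorem 4]. If $v,v'$ are independent and identically distributed in $\mathbb R^k$ with $Evv^T=I/k$, then $E|v\cdot v'|^q\le e_k$. Equality is possible only if $\mathbb R^k$ contains $N$ equiangular lines.

Suppose $\lambda_k(W/n)\ge1$, and let $u_1,\dots,u_k$ be orthonormal eigenvectors for the top $k$ eigenvalues. Put $v_a=\sqrt{n/k}\,(u_1(a),\dots,u_k(a))$, and let $v,v'$ be independent and uniform among these $n$ vectors. Then $Evv^T=I/k$. Hölder's inequality gives

$$1\le\frac1k\sum_{i\le k}\lambda_i(W/n)=\frac1{n^2}\sum_{a,b}W_{ab}\,v_a\cdot v_b\le\mathcal C(W)^{1/16}\big(E|v\cdot v'|^q\big)^{15/16}.\tag{7}$$

This proves (2).

Suppose equality holds in (2). Along a minimizing sequence, (7) forces $E|v\cdot v'|^q\to e_k$. The laws of $v$ are tight, and $|v\cdot v'|^q$ is uniformly integrable because $E(v\cdot v')^2=1/k$. A weak limit thus attains $e_k$ and satisfies $Evv^T\preceq I/k$.

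Add to $v$ an independent centered Gaussian vector that restores the second moment $I/k$. By Jensen's inequality this does not decrease $E|v\cdot v'|^q$. Glazyrin's equality case now supplies the $N$ lines.

Conversely, $N$ equiangular lines form a tight frame with inner products $\pm\alpha$ [15,16]. Their Gram matrix is $I+\alpha\Sigma$, where $\Sigma$ has zero diagonal and entries $\pm1$ elsewhere. It has the eigenvalue $N/k=1+(N-1)\alpha^2$ with multiplicity $k$. Hence the matrix

$$W=I+\alpha^{1/15}\Sigma$$

satisfies $\lambda_k(W/N)=e_k$ and $\mathcal C(W)=e_k$. So $W/e_k$ attains (2). Such systems of lines exist for $k=2,3,7,23$ [16].

For large $k$ we use Taylor's two-graphs [17], as Nikiforov did for graph eigenvalues [18]. For each odd prime $\ell$ they give a symmetric matrix of size $\ell^3+1$, with entries $0,\pm1$, whose top eigenvalue $\ell^2$ has multiplicity $\ell^2-\ell+1$. Take the least $\ell$ with $\ell^2-\ell+1\ge k$. By the prime number theorem,

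$$\gamma_k\le(\ell+\ell^{-2})^{16}=(1+o(1))k^8 .$$

Together with $\gamma_k\ge k^8$, this completes the proof. ∎

***Lower tail.***—We now prove Theorem 3. Work at a level $j$ where $n=2^j$ and $r=L/n$ both exceed a large constant. It suffices to find constants $\delta,c,C$ such that

$$P(X_1\le\delta n^{-3/8})\le e^{-cn^2},\tag{8}$$

$$P\big(\|S\|\le Cn^{-3/8}L^{7/8}\big)\ge e^{-Cn^2},\qquad P\big(|Y|\le Cn^{-7/8}\big)\ge e^{-Cn^2}.\tag{9}$$

One then chooses $n\asymp\epsilon^{-8/3}$ for the eigenvalue bounds and $n\asymp\epsilon^{-8/7}$ for $Y$.

*Proof of (8).* Let $f_a$ be the normalized indicator of the points of the $a$th interval at distance at least $r/4$ from the grid indices. Define $A_{ab}=r^{-7/8}f_a^T\mathcal Mf_b$. The $f_a$ are orthonormal, so $\lambda_1(A)\le n^{7/8}X_1$.

Condition on $\mathcal G_j$. The entries $A_{ab}$ with $a\le b$ are then independent, and uniformly sub-Gaussian by (6). Their variances are at least $c$, by Lemma 3 and (F1).

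Let $A'$ be obtained by setting to zero the entries larger than a large constant $T$ in modulus. Let $\Delta$ be the difference of two independent copies of $A'$. Then $E\|\Delta\|_2^2\ge cn^2$ and $E\|\Delta\|_4^4\le Cn^3$, with constants independent of $T$. Hölder's inequality

$$E\|\Delta\|_2^2\le(E\|\Delta\|_1)^{2/3}\,(E\|\Delta\|_4^4)^{1/3}$$

gives $E\|A'\|_1\ge\frac12E\|\Delta\|_1\ge cn^{3/2}$.

Let $\Phi(A)=\frac12(\|A\|_1+\mathrm{Tr}A)$ be the sum of the positive eigenvalues. Since $|E\,\mathrm{Tr}A'|\le Cn$, we have $E\Phi(A')\ge3\delta n^{3/2}$ for some $\delta>0$ independent of $T$.

Fix $T$ so large that $\|A-A'\|_2<\delta n$ outside probability $e^{-cn^2}$. This is possible by the exponential Chebyshev inequality, because $E\exp[c(A_{ab}-A'_{ab})^2]\to1$ uniformly as $T\to\infty$.

The function $\Phi$ is convex and $\sqrt n$-Lipschitz for $\|\cdot\|_2$. Talagrand's inequality [19] states that a convex $1$-Lipschitz function of independent variables in $[-T,T]$ deviates from its mean by $t$ with probability at most $Ce^{-ct^2/T^2}$. Thus $\Phi(A')\ge2\delta n^{3/2}$ outside probability $Ce^{-cn^2}$.

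Off the two exceptional events, $n\lambda_1(A)\ge\Phi(A)>\delta n^{3/2}$. This proves (8).

*Proof of (9).* In the FK coupling, let $\mathcal N$ be the event that every cluster has diameter less than $r/2$. Cover the torus by $O(n^2)$ squares of side about $r/10$, and require a dual circuit in a concentric annulus around each. By (F2) and FKG, $P(\mathcal N)\ge e^{-Cn^2}$.

The mean of a product of spins is the probability that each cluster contains an even number of its factors. That event is increasing and $\mathcal N$ is decreasing, so FKG gives

$$0\le E[\sigma_{z_1}\cdots\sigma_{z_m}\mid\mathcal N]\le E[\sigma_{z_1}\cdots\sigma_{z_m}].\tag{10}$$

Divide the cells into four classes by the parities of their two indices. Let $S'$ be the restriction of $S$ to one class. On $\mathcal N$ no cluster meets two cells of the class. For sites in the class, the conditional mean in (10) therefore vanishes unless each cell contains an even number of factors.

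Expand $\mathrm{Tr}(S'S'^T)^n$ over closed paths of cells, and let $k_Q$ be the number of visits of a path to $Q$. Only paths with all $k_Q$ even contribute to the mean given $\mathcal N$.

The term of a path is a sum of spin products with positive coefficients. By (10), its conditional mean is at most its unconditional mean. By Hölder's inequality, that is at most $E\prod_Q\|S_Q\|_4^{k_Q}$. Conditioning on $\mathcal G_j$ and using (6) bounds this in turn by $(Cr^{7/8})^{2n}\prod_QEg^{k_Q}$, with $g$ standard normal.

Summing over paths, with $G$ an $(n/2)\times(n/2)$ matrix of independent standard normals, we obtain

$$E\big[\|S'\|^{2n}\mid\mathcal N\big]\le(Cr^{7/8})^{2n}\,E\,\mathrm{Tr}(GG^T)^n\le(Cr^{7/8}\sqrt n)^{2n}.$$

Adding the four classes gives $E[\|S\|\mid\mathcal N]\le Cn^{-3/8}L^{7/8}$.

Similarly, the total spins of distinct cells in a class are uncorrelated given $\mathcal N$. Each has conditional second moment at most $Cr^{15/4}$, by (10) and (6). Hence $E[Y^2\mid\mathcal N]\le Cn^{-7/4}$. Markov's inequality now gives both bounds in (9). ∎

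***Concluding remarks.***—At criticality the largest eigenvalue has upper tail $\exp[-(\kappa+o(1))x^{16}]$ and lower tail $\exp[-\Theta(\epsilon^{-16/3})]$. It shares the rate $\kappa$ with the magnetization, so the order-parameter interpretation of [1] is exact for large deviations. However, Theorem 3 shows that $|Y|$ is far more likely than $X_1$ to be small. Their limit laws differ under any rescaling, and the magnetization scaling function cannot be obtained by identifying the two.

The higher eigenvalues carry geometric information. The tails of the second and third are governed by the diagonals of the hexagon and the icosahedron, and that of the twenty-third by the 276 equiangular lines in $\mathbb R^{23}$. We have not determined $\gamma_k$ when equality fails in (2), nor the sharp constant in (3).
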